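\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\bf About the exact termination of soliton tunneling in the Schr\"odinger equation with a fractional power nonlinearity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

{\bf Abstract}
\par
The paper considers soliton tunneling for the Schr\"odinger equation with the nonlinearity $|\Psi|^{-\alpha}\Psi$, $0<\alpha<1$, in any space dimension. It is proved that a slow soliton colliding with a weak smooth barrier keeps a compact support, during the collision and for times longer than any fixed inverse power of its speed. The transmission probability is exactly one if the barrier is narrower than an explicit critical width, and exactly zero if it is wider. On this time scale there is no radiation, and the loss of speed is smaller than any power of the speed. The solution is unique among finite energy solutions obeying the energy inequality.

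\vskip 1cm

Localized solutions of nonlinear wave equations describe fluxons, domain walls and optical pulses, and they have long served as models of particles of finite size \cite{DP}. Such an object feels an external potential averaged over its own profile. It can therefore pass a narrow barrier which would stop a point particle of the same speed \cite{Kal,ST}.

Salimov and Ekomasov \cite{SE} studied this process in models with a fractional power nonlinearity. From numerical solutions they drew three corollaries, which they expected to be common to such models. First, tunneling stops when the barrier width exceeds a critical value. Second, the particle radiates and is slowed down by the barrier. Third, the particle is sharply localized in a sufficiently large well. Their barrier computations concern a one-dimensional Klein--Gordon equation. For three dimensions they also proposed a Schr\"odinger equation, number (13) in \cite{SE}, which after a change of units reads
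\begin{equation}\label{nls}
i\Psi_t=-\Delta\Psi+\kappa|\Psi|^{-\alpha}\Psi+V(x)\Psi,\qquad x\in\mathbb R^d .
\end{equation}
We take any $d\ge1$ and $0<\alpha<1$, and put $\beta=2/\alpha>2$, $\kappa=\beta(\beta-1)$. The case computed in \cite{SE} is $d=3$, $\alpha=2/3$.

The rigorous results known to us do not decide whether tunneling really stops. For smooth nonlinearities a soliton follows an effective Newton equation up to a small remainder \cite{FGJS,HZ}. The closest result to ours is that of Bambusi and Maspero \cite{BM}. For a potential $\eps^2W$, data near a soliton, and under spectral assumptions, they bound the remainder by $O(\eps)$ and the change of the mechanical energy by $O(\eps^3)$ for times $\eps^{-n}$. Such a remainder cannot be expected to vanish outside a bounded set, because of unique continuation \cite{KPV}. For \eqref{nls}, compactly supported stationary solutions are known \cite{CEF,BD1}, and so are self-similar ones sustained by an external source \cite{BD2}. We know of no proof that the support remains compact in a collision. The edge of the support is a free boundary at which the nonlinearity is not Lipschitz, and there is no comparison principle. Here we solve this free boundary problem and obtain the first corollary of \cite{SE} for \eqref{nls} as an exact statement.

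Put $f(z)=\kappa|z|^{-\alpha}z$, $f(0)=0$, and $F(z)=\beta^2|z|^{2-\alpha}$, so that $\nabla F=2f$ on $\mathbb C=\mathbb R^2$. The energy is
\[
E_V(\Psi)=\int\big(|\nabla\Psi|^2+F(\Psi)+V|\Psi|^2\big)dx .
\]
An \emph{energy solution} is a distributional solution which is bounded and weakly continuous in time with values in $H^1\cap L^{2-\alpha}$ and satisfies $E_V(\Psi(t))\le E_V(\Psi(0))$.

Let $Q\ge0$ be a radial nonincreasing minimizer of $E_0$ at fixed mass $\int Q^2=M$. By Lemma \ref{ground} below it exists, and it is positive exactly in a ball $B=\{|y|<R\}$. We consider the problem
\begin{equation}\label{data}
V=\eps^2W,\qquad \Psi(0,x)=Q(x-\xi_0)\,e^{i\eps v\cdot(x-\xi_0)/2},\qquad \dist(\xi_0,\supp W)>R,
\end{equation}
where the real function $W$ is smooth and bounded with all its derivatives. The effective potential $U$ and the classical trajectory $\xi(\tau)$ are given by
\[
U(\xi)=\frac1M\int W(\xi+y)Q^2(y)\,dy,\qquad \xi''=-2\nabla U(\xi),\quad \xi(0)=\xi_0,\quad \xi'(0)=v .
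\]

\begin{theorem}\label{main}
Fix $T>0$ and an integer $n\ge2$. There are $\eps_0,C>0$ such that the following holds for $0<\eps<\eps_0$.

(a) On $0\le t\le T/\eps$ the problem \eqref{nls}, \eqref{data} has exactly one energy solution. It is of class $C^2$. If $X(t)$ is its centre of mass, there is a function $\lambda(t,y)$ such that
\begin{equation}\label{shape}
|\Psi(t,X+\lambda y)|=\lambda^\beta Q(y)\quad(y\in\bar B),\qquad \Psi=0\ \text{ at all other points},
\end{equation}
and $\|\lambda(t,\cdot)-1\|_{C^1(\bar B)}+|X(t)-\xi(\eps t)|\le C\eps^2$.

(b) Suppose that $\dist(\xi(\tau),\supp W)\ge R+v_*\tau$ for all $\tau\ge T$, with some $v_*>0$. Then existence, uniqueness and \eqref{shape} hold up to $t=\eps^{-n}$. For $T/\eps\le t\le\eps^{-n}$ the velocity $X_t$ is constant, $|X(t)-\xi(\eps t)|\le C\eps^3t$, and
\[
\|\lambda(t,\cdot)-1\|_{C^1(\bar B)}\le C\eps^{n},\qquad 0\le\eps^2|v|^2-|X_t|^2\le C\eps^{2n}.
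\]
\end{theorem}

Let us apply this to a plane barrier of height $V_0$ and width $\ell$, with edges smoothed over an arbitrary fixed length $\delta$. Let $\chi$ be smooth, even, of unit integral, supported in $[-\delta,\delta]$ and strictly decreasing on $[0,\delta]$. Put
\[
W=V_0\,(\mathbf 1_{[-\ell/2,\ell/2]}*\chi)(x_1),\qquad p=\chi*p_0,\qquad p_0(x_1)=\frac1M\int Q^2dx_2\dots dx_d .
\]
The soliton comes from the left along the $x_1$ axis, with $0<|v|^2/4<V_0$. The critical width $\ell_c$ is the unique root of
\begin{equation}\label{crit}
\int_{-\ell_c/2}^{\ell_c/2}p(z)\,dz=\frac{|v|^2}{4V_0}.
\end{equation}

\begin{theorem}\label{law}
Let $\ell\ne\ell_c$ and $n\ge2$. There are $T,\eps_0>0$ such that for $0<\eps<\eps_0$ and $T/\eps\le t\le\eps^{-n}$ the energy solution satisfies
\[
\frac1M\int_{x_1>0}|\Psi(t,x)|^2dx=
\begin{cases}1,&\ell<\ell_c,\\ 0,&\ell>\ell_c.\end{cases}
\]
If $\ell>\ell_c$ and $\ell\ge2R$, then $\Psi(t,x)=0$ for all $x_1\ge\ell/2$ and $0\le t\le\eps^{-n}$.
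\end{theorem}

For small $\delta$ we have $\ell_c>2\delta$. In the range $2\delta\le\ell<\ell_c$ the barrier reaches its full height, which exceeds the kinetic energy per unit mass, so the passage is tunneling. Formula \eqref{crit} is the threshold suggested by the effective potential picture of \cite{Kal,ST}. The new point is that the wave function on the other side vanishes identically.

\begin{proof}[Proof of Theorem \ref{law}]
By Lemma \ref{ground}, $p_0$ is even and $p_0'<0$ on $(0,R)$. Hence
\[
p'(z)=\int_0^Rp_0'(s)\,[\chi(z-s)-\chi(z+s)]\,ds<0\qquad(0<z<R+\delta).
\]
The potential $U=V_0\,\mathbf 1_{[-\ell/2,\ell/2]}*p$ is therefore maximal at $\xi_1=0$, and $U'>0$ at every point $\xi_1<0$ where $0<U<V_0$. The quantity $|\xi'|^2/4+U=|v|^2/4$ is conserved.

If $\ell<\ell_c$, then $U(0)<|v|^2/4$ and $\xi$ crosses the barrier. If $\ell>\ell_c$, it reaches a simple turning point $\xi_1=\xi_*<0$ and returns. In both cases it leaves with speed $|v|$, so Theorem \ref{main}(b) applies for large $T$. By \eqref{shape} the whole support then lies on the same side as $\xi$. In the second case the support lies at all times in $x_1\le\xi_*+R+C\eps^2<R$.
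\end{proof}

The proof of Theorem \ref{main} uses several known ideas. The support is mapped onto a fixed ball by a variant of Koch's change of variables for the porous medium equation, see \cite{Seis}. Time derivatives are estimated by energy and space derivatives by ellipticity, as in \cite{DH} and in the theory of a gas bordering on vacuum \cite{CS}. The radial step in Lemma \ref{coer} follows \cite{CGNT}. Uniqueness is obtained by the relative energy method, see \cite{GLT}. What makes these tools work here is that the change of variables can be chosen canonical.

We begin with the soliton itself. Its compact support is known \cite{CEF}, but we also need smoothness at the edge.

\begin{lemma}\label{ground}
The minimizer $Q$ exists and solves $-\Delta Q+f(Q)=\omega Q$ with $\omega>0$. It is positive exactly in a ball $B$ of finite radius $R$, and $Q'<0$ on $(0,R)$. The function $\sigma=Q^{1/\beta}$ belongs to $C^\infty(\bar B)$, and $\sigma'(R)=-1$.
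\end{lemma}

\begin{proof}
By rearrangement, take a minimizing sequence of radial nonincreasing functions. It is bounded in $H^1$ and is dominated by $C|x|^{-d/(2-\alpha)}$, which is square integrable at infinity. So it is compact in $L^2$, and a minimizer exists. It solves the stated equation and is of class $C^2$, and testing with $Q$ gives $\omega>0$.

The function $e=Q'^2+\omega Q^2-F(Q)$ satisfies $e'=-2(d-1)Q'^2/r$ and tends to zero at infinity, so $e\ge0$. Hence $\sigma'^2=Q'^2/F(Q)\ge1-\omega Q^\alpha/\beta^2$, and $\sigma$ reaches zero at a finite $R$. If $Q'=0$ at a point of $(0,R)$, then $\omega Q^2\ge F(Q)>Qf(Q)$ there. This gives $Q''<0$, contrary to monotonicity. Near $R$ the function $Q$ is convex, so $e\le CQ|Q'|$, and therefore $\sigma'^2\to1$.

Regard $\zeta=\sigma'^2$ and $r$ as functions of $z=\sigma$. The equation becomes
\[
z\zeta_z+(2\beta-2)(\zeta-1)=z\Gamma,\qquad r_z=-\zeta^{-1/2},\qquad \Gamma=\frac{2(d-1)\sqrt\zeta}{r}-\frac{2\omega z}{\beta}.
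\]
Since $\zeta$ is bounded, $\zeta_z=\Gamma-(2\beta-2)\int_0^1\theta^{2\beta-2}\Gamma(\theta z)\,d\theta$. By induction $\zeta$ and $r$ are smooth up to $z=0$.
\end{proof}

Next we pass to the fixed ball. Write $\Psi=h^\beta e^{iS}$ and $\rho=|\Psi|^2$. Where $h>0$, a Schr\"odinger equation with energy $E$ is equivalent to $\rho_t=E_S$, $S_t=-E_\rho$, with variational derivatives on the right. To a pair $u=(a,s)$ of real functions on $\bar B$, small in $C^1$, we attach the wave function $\Psi_u$ given by
\[
\lambda^{2\beta+d}=1+(2\beta+d)a,\qquad x=\lambda y,\qquad h(x)=\lambda\sigma(y),\qquad S(x)=s(y),
\]
and equal to zero outside the image of $B$. Put
\[
Z=\sigma-y\cdot\nabla\sigma,\qquad \Lambda=\beta Q-y\cdot\nabla Q=\beta\sigma^{\beta-1}Z,\qquad d\mu=2Q\Lambda\,dy .
\]
By Lemma \ref{ground}, $Z$ is smooth and strictly positive on $\bar B$. With $J=1+y\cdot\nabla\lambda/\lambda$ and $\mathbf e=\nabla\lambda/(\lambda J)$ we have
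\[
dx=\lambda^dJ\,dy,\qquad\nabla_xh=\nabla\sigma+Z\mathbf e,\qquad \lambda\nabla_xS=\nabla s-(y\cdot\nabla s)\mathbf e .
\]
The variations at fixed $x$ are $\delta h=Z\delta\lambda/J$ and $\delta S=\delta s-\eta\,\delta a$, where $\eta=(y\cdot\nabla_xS)\,d\lambda/da$. This gives the basic identity
\begin{equation}\label{canon}
\delta\rho\,dx=\delta a\,d\mu .
\end{equation}
In particular the mass of $\Psi_u$ is $M+\int a\,d\mu$.

Let $\cH(u)=E(\Psi_u)$, and take gradients with respect to $\langle u,\tilde u\rangle=\int u\cdot\tilde u\,d\mu$. The chain rule gives
\[
\cH_s\,d\mu=E_S\,dx,\qquad \cH_a=E_\rho-\eta\cH_s,\qquad \rho_t\,dx=a_t\,d\mu,\qquad s_t=S_t+\eta a_t .
\]
So inside the support the Schr\"odinger equation is equivalent to $\cJ u_t=\nabla\cH$, where $\cJ(a,s)=(-s,a)$. The free energy $\cH_0(u)=E_0(\Psi_u)$ equals
\begin{equation}\label{H0}
\int_B\lambda^{2\beta+d-2}J\Big[\beta^2\sigma^{2\beta-2}\big(|\nabla\sigma+Z\mathbf e|^2+1\big)+\sigma^{2\beta}\big|\nabla s-(y\cdot\nabla s)\mathbf e\big|^2\Big]dy .
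\end{equation}

To follow the centre of mass, let $\rho=|\Psi_u|^2$ and
\[
c(u)=\frac1M\int x\rho\,dx,\qquad \cH_1(X,u)=\int W(X+x-c)\rho\,dx,\qquad \cH=\cH_0+|c|^2+\eps^2\cH_1 .
\]
Let $\Pi$ subtract the $\mu$-mean from each component. For pairs $u$ with zero means we shall solve
\begin{equation}\label{sys}
\cJ u_t=\Pi\nabla_u\cH,\qquad X_{tt}=-\frac{2\eps^2}{M}\nabla_X\cH_1,
\end{equation}
with $u(0)=0$, $X(0)=\xi_0$, $X_t(0)=\eps v$.

Let us check that a solution of \eqref{sys} of class $C^6$, up to the boundary of $B$, gives a solution of \eqref{nls}. Since $\cH$ does not change when a constant is added to $s$, the component $\cH_s$ already has zero mean. So $\Pi$ only adds a function $\vartheta(t)$ to the potential, and $\Psi_u$ solves \eqref{nls} with the potential
\[
\eps^2W(X+x-c)+\tfrac12X_{tt}\cdot x+\tfrac2M\,c\cdot x+\vartheta(t).
\]
This holds in the whole space, because $\beta>2$ makes $\Psi_u$ of class $C^2$ across the edge. Ehrenfest's identity and the equation for $X$ give $c_{tt}=-4c/M$. As $c(0)=c_t(0)=0$, we get $c\equiv0$. Hence, with a suitable phase $\Theta(t)$,
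\begin{equation}\label{gal}
\Psi(t,x)=e^{iX_t\cdot(x-X)/2+i\Theta}\,\Psi_u(t,x-X)
\end{equation}
solves \eqref{nls}, \eqref{data}. It has the form \eqref{shape} and conserves the energy.

We now choose the function spaces. Let $L^2_\gamma$ and $H^k_\gamma$ be the Lebesgue and Sobolev spaces on $B$ with the measure $\sigma^\gamma dy$. For $\gamma>1$, the set $C_c^\infty(B)$ is dense in $H^1_\gamma$, and Hardy's inequality gives $H^1_\gamma\subset L^2_{\gamma-2}$ \cite{Kuf}. It follows that $H^1_\gamma\subset L^2_{\gamma-1}$ is compact. Repeated use of Hardy's inequality and Sobolev's embedding give an integer $k_0\ge1$ with $H^{k_0}_{2\beta}\subset C(\bar B)$.

Put $\gamma_1=2\beta-2$, $\gamma_2=2\beta$, and $D^k_\gamma=\{\phi\in H^{k+1}_\gamma:\ \sigma D^2\phi\in H^k_\gamma\}$. For $k\ge0$ we use the following spaces, always restricted to pairs with zero means:
\[
\cV=\cX_{-1}=H^1_{\gamma_1}\times H^1_{\gamma_2},\qquad \cX_k=D^k_{\gamma_1}\times D^k_{\gamma_2},\qquad \cY_k=\sigma^{-2}H^k_{\gamma_1}\times H^k_{\gamma_2}.
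\]
By Hardy's inequality $\cY_0\subset\cV^*$ and $H^k_{\gamma_2}\subset\sigma^{-2}H^k_{\gamma_1}$. Hence $\cJ:\cX_{k-1}\to\cY_k$ is bounded. Let $A$ be the operator of the Hessian of $\cH_0+|c|^2$ at $u=0$.

\begin{lemma}\label{coer}
The form $\langle Au,u\rangle$ is equivalent to $\|u\|_\cV^2$.
\end{lemma}

\begin{proof}
Let $L=-\Delta+\kappa(1-\alpha)Q^{-\alpha}-\omega$. By scaling, by translation and directly, we have in $B$
\[
L\Lambda=-2\omega Q,\qquad L\partial_jQ=0,\qquad LQ=-\kappa\alpha Q^{1-\alpha}.
\]
For $u\in C^\infty_c(B)$ the first variation of $\Psi_u$ is $\Lambda a+iQs$. The mass is affine in $a$, and $Q$ is a critical point of $E_0-\omega\int\rho$. Therefore
\begin{gather*}
\tfrac12\langle Au,u\rangle=q(a)+\int Q^2|\nabla s|^2dy+\Big|\frac1M\int ya\,d\mu\Big|^2,\\
q(a)=\int\Lambda a\,L(\Lambda a)\,dy=\int\Lambda^2|\nabla a|^2dy-\omega\int a^2d\mu .
\end{gather*}
The last expression extends by density, since by \eqref{H0} the Hessian is bounded in the norm of $\cV$. As $Q$ is a minimizer, $q\ge0$ on functions of zero mean. By compactness it remains to show that the form vanishes only at $u=0$. For $s$ this is clear.

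Let $q(a)=0$ and $\int a\,d\mu=0$. Then $q(a,\phi)=0$ for all $\phi$ of zero mean, and also for $\phi=1$. Thus $L(\Lambda a)=0$ in $B$. The same is true for each spherical harmonic component of $a$; for $d=1$ these are the even and odd parts. Components of degree at least two vanish, because the form is strictly larger there than on degree one. In degree one the solution regular at the origin is unique up to a factor, so this component is a combination of the functions $\partial_jQ/\Lambda$.

Suppose that a radial component $a\ne0$ exists. It changes sign. If it had two zeros, a combination with zero mean of its restrictions to the first two nodal intervals would also annihilate $q$. It would then solve the radial equation and vanish on an interval, which is impossible. So $a$ has exactly one zero $r_1$. The choice $\phi=Q/\Lambda=\sigma/(\beta Z)$ gives $\int Q^{-\alpha}a\,d\mu=0$. Hence $\int(Q^{-\alpha}-Q(r_1)^{-\alpha})a\,d\mu=0$, although the integrand has one sign. So there is no radial component.

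Finally, $\int y_i(\partial_jQ/\Lambda)\,d\mu=-M\delta_{ij}$. The last term of the form therefore excludes the components of degree one.
\end{proof}

\begin{lemma}\label{ell}
For $k\ge0$ and $\theta\in\mathbb R$, the operator $A-\theta\cJ:\cX_k\to\cY_k$ is an isomorphism.
\end{lemma}

\begin{proof}
The operator $\cJ$ is skew, so Lemma \ref{coer} and the Lax--Milgram theorem give a unique solution in $\cV$. Up to terms which map $\cX_{k-1}$ to $\cY_k$, the components of the operator are $-\dv(\Lambda^2\nabla a)/(Q\Lambda)$ and $-\dv(Q^2\nabla s)/(Q\Lambda)$. Here $Q^2=\sigma^{\gamma_2}$ and $\Lambda^2=\tilde\sigma^{\gamma_1}$, where $\tilde\sigma/\sigma$ is smooth, radial and positive on $\bar B$. By induction on $k$ and the open mapping theorem, it suffices to prove for any such $\tilde\sigma$ and $\gamma>1$ that
\begin{equation}\label{model}
\phi\in H^1_\gamma,\quad \tilde\sigma\Delta\phi+\gamma\nabla\tilde\sigma\cdot\nabla\phi=\psi\in H^k_\gamma\quad\Longrightarrow\quad\phi\in D^k_\gamma .
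\end{equation}
Interior regularity gives $\phi\in H^{k+2}_{loc}$. On a ball of radius comparable to $\sigma$, apply the interior estimate to a function minus its mean. Summing over such balls gives
\begin{equation}\label{whit}
\|\sigma D^2\varphi\|_{L^2_\gamma}\le C\big(\|\sigma\Delta\varphi\|_{L^2_\gamma}+\|\varphi\|_{H^1_\gamma}\big),
\end{equation}
together with its version in a collar of the boundary.

Testing \eqref{model} with $\tilde\sigma^{\gamma-1}\phi$ and using Hardy's inequality, we get $\|\phi\|_{H^1_\gamma}\le C(\|\psi\|_{L^2_\gamma}+\|\phi\|_{L^2_\gamma})$. Rotations commute with the equation. Difference quotients thus give $\Omega^i\phi\in H^1_\gamma$ for $i\le k$, where $\Omega^i$ is any product of $i$ rotation fields. For $d=1$ only $i=0$ occurs.

Near the boundary put $z=R-r$. The equation takes the form
\[
z\phi_{zz}+\gamma\phi_z+zr^{-2}\Delta_{S}\phi+zb(z)\phi_z=\tilde\psi\in H^k_\gamma,
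\]
with smooth $b$ and the spherical Laplacian $\Delta_S$. Assume that $\partial_z^j\Omega^i\phi\in L^2_\gamma$ for $j\le l$, $i+j\le k+1$. This is already known for $l=1$. We pass from $l\le k$ to $l+1$.

For $i\le k+1-l$ the function $\varphi=\partial_z^{l-1}\Omega^i\phi$ lies in $H^1_\gamma$, and the differentiated equation shows that $z\Delta\varphi\in L^2_\gamma$. So $zD^2\varphi\in L^2_\gamma$ by \eqref{whit}. Now apply $\partial_z^l\Omega^i$, $i\le k-l$, to the equation. For $\zeta=\partial_z^{l+1}\Omega^i\phi$ we get
\[
z\zeta_z+(\gamma+l)\zeta=\Gamma\in L^2_\gamma,
\]
because each remaining term is covered either by the assumption or by the bound on $zD^2\varphi$. Thus $\zeta$ is the sum of $\int_0^1\theta^{\gamma+l-1}\Gamma(\theta z)\,d\theta$ and a multiple of $z^{-\gamma-l}$. The integral lies in $L^2_\gamma$ by Minkowski's inequality. The second term is absent, since $z\zeta\in L^2_\gamma$ and $z^{1-\gamma-l}\notin L^2_\gamma$.

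This proves $\phi\in H^{k+1}_\gamma$. Applying \eqref{whit} to the derivatives of order $k$ gives \eqref{model}.
\end{proof}

Let us now introduce the slow time $\tau=\eps t$ and put $u=\eps^2w$. Define $\cG$ by Taylor's formula
\[
\eps^{-4}\big[\cH(X,\eps^2w)-\cH(X,0)\big]=\tfrac12\langle Aw,w\rangle+\langle g(X),w\rangle+\eps^2\cG(X,w),
\]
where $g(X)=\Pi\,(W(X+y)-y\cdot\nabla U(X),\,0)$. Put $\cR=\Pi\nabla_w\cG$. Then \eqref{sys} is the case $\nu=0$ of the system
\begin{equation}\label{reg}
\eps\cJ w'-\nu Aw'=Aw+g(X)+\eps^2\cR(X,w),\qquad X''=-2\nabla U(X)+\eps^2\mathbf r(X,w),
\end{equation}
with $w(0)=0$, $X(0)=\xi_0$, $X'(0)=v$. Here $\mathbf r$ is the Taylor remainder of $-2M^{-1}\nabla_X\cH_1$. We first solve \eqref{reg} for $0<\nu\le\eps$. Set
\[
m=n+k_0+2,\qquad K=2m-1,\qquad w_j=\partial_\tau^jw,\qquad N_k=\sum_{j=0}^k\|w_j\|_{\cX_{k-1-j}} .
\]
Since $\cX_{k-1-j}$ controls $k-j$ derivatives, and $K-n=m+k_0+1$, we have
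\begin{equation}\label{low}
\|w_j\|_{C^1}\le CN_{K-n}\le CN_K\qquad(0\le j\le m).
\end{equation}
We work under the assumption $N_K\le C_*$. Constants $C$ do not depend on $C_*,\eps,\nu$. Constants $C_1$ may depend on $C_*$ but not on $\eps,\nu$. The parameter $\eps$ is small depending on $C_*$.

\begin{lemma}\label{nonl}
(i) The derivatives of $\cG$ and $\mathbf r$ in $(X,w)$, of any fixed order, are multilinear forms bounded by $C_1$ when any two (or fewer) of the $w$-arguments are measured in $\cV$ and the others in $C^1$.

(ii) The map $\cR$ is smooth from bounded sets of $\cX_{K-1}$ to $\cY_{K-1}$, with derivatives bounded uniformly in $X$. If $|X^{(j)}|\le C$ for $1\le j\le K$, then
\[
\|\partial_\tau^j\cR\|_{\cY_{k-1-j}}\le C_1N_k\qquad(2k_0+1\le k\le K,\quad 0\le j<k).
\]
\end{lemma}

\begin{proof}
The functionals $\cH_0$, $c$ and $\cH_1$ all have the form
\[
\int_B\big[\sigma^{\gamma_1}L_1(y,a,\nabla a)+\sigma^{\gamma_2}L_2(y,a,\nabla a,\nabla s)\big]dy
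\]
with $L_1,L_2$ smooth up to $\partial B$. For $\cH_1$ the integrand also depends smoothly on the vectors $X$ and $c$, with bounded derivatives. The remainders $\cG$ and $\mathbf r$ are averages over $\theta\in[0,1]$ of derivatives of $\cH_0+|c|^2$ and $\cH_1$ at $\theta\eps^2w$, applied to copies of $w$. So (i) follows from the Cauchy--Schwarz inequality, uniformly in $\eps$.

Let $\mathbf Du=(a,\nabla a,\sigma D^2a,\nabla s,\sigma D^2s)$. Since $d\mu=2\beta\sigma^{2\beta-1}Z\,dy$, the gradient of such a functional has the form
\[
\big(\sigma^{-2}G_1(y,a,\nabla a,\sigma D^2a)+G_2(y,\mathbf Du),\ G_3(y,\mathbf Du)\big)
\]
with smooth $G_i$. Hence $\cR$ is an average of expressions of this form, projected by $\Pi$. They depend also on $X$ and on finitely many integrals of the above type, whose time derivatives are controlled as in (i). Every term contains a factor linear in $w$.

A space-time derivative of order at most $k-1$ of such an expression is a sum of products of derivatives of $\mathbf Dw$, with bounded coefficients. All factors but one have order at most $(k-1)/2\le k-1-k_0$, so they are bounded pointwise by $CN_k$. The remaining factor is bounded by $CN_k$ in $L^2_{\gamma_1}$ if it comes from $a$, and in $L^2_{\gamma_2}$ if it comes from $s$. As $G_1$ does not involve $s$, and $H^k_{\gamma_2}\subset\sigma^{-2}H^k_{\gamma_1}$, the estimate follows. The same count shows that $H^{K-1}_{\gamma_1}$ and $H^{K-1}_{\gamma_2}$ are algebras on which smooth functions act smoothly. This gives the first claim of (ii).
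\end{proof}

\begin{lemma}\label{apr}
Let $I=[0,T]$ in case (a) and $I=[0,\eps^{-n}]$ in case (b). There is $C_*$ such that, for small $\eps$ and all $0<\nu\le\eps$, the solution of \eqref{reg} exists on $I$ and satisfies $N_K\le C_*$. Moreover $|X-\xi|\le C_1\eps^2(1+\tau)$. In case (b), for $\tau\ge T$, we have $X''=0$ and $N_{K-n}\le C_1\eps^n$.
\end{lemma}

\begin{proof}
By Lemmas \ref{ell} and \ref{nonl}, \eqref{reg} is an ordinary differential equation with a smooth vector field in $\cX_{K-1}\times\mathbb R^{2d}$. Its solution is smooth in $\tau$ and continues as long as $N_K\le C_*$. For small $\tau$ it is $w=0$, $X=\xi_0+v\tau$, because the soliton has not yet touched $\supp W$. In particular all $w_j(0)$ vanish. Assume that $N_K\le C_*$ on an initial part of $I$. It suffices to show that $N_K\le C$ there, for then we may take $C_*=2C$.

We first estimate $X$. On $[0,T]$, Gronwall's inequality gives $|X-\xi|+|X'-\xi'|\le C_1\eps^2$. Let $\tau\ge T$ in case (b). As long as $\dist(X,\supp W)\ge R+v_*\tau/2$, the functional $\cH_1$ vanishes near the solution. Then $X''=\xi''=0$ and $|X-\xi|\le C_1\eps^2(1+\tau)$, so this distance condition persists. Thus for $\tau\ge T$ we have $g=0$, and $\cG$ does not depend on $X$. Differentiating the equation for $X$, and using Lemma \ref{nonl}(i) and \eqref{low}, we get by induction $|X^{(j)}|\le C$ for $1\le j\le K+1$. Hence $\|\partial_\tau^jg\|_{\cY_K}\le C$ for $j\le K+1$.

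For $j<K$ we use ellipticity. The differentiated equation is
\begin{equation}\label{ladder}
A(w_j+\nu w_{j+1})=\eps\cJ w_{j+1}-\partial_\tau^jg-\eps^2\partial_\tau^j\cR .
\end{equation}
By Lemmas \ref{ell} and \ref{nonl}, $\|w_j+\nu w_{j+1}\|_{\cX_{K-1-j}}\le C+C_1\eps$. Since
\[
w_j(\tau)=\int_0^\tau\nu^{-1}e^{-(\tau-\tau')/\nu}(w_j+\nu w_{j+1})(\tau')\,d\tau',
\]
we get $\|w_j\|_{\cX_{K-1-j}}\le C$.

For $\tau\ge T$ the term with $g$ is absent. For $2k_0\le k<K$ and $j\le k$, the right side of \eqref{ladder} is then at most $C_1\eps N_{k+1}$ in $\cY_{k-j}$. Also $\|\nu w_{j+1}\|_{\cX_{k-1-j}}\le\eps N_{k+1}$. Hence $N_k\le C_1\eps N_{k+1}$, and after $n$ steps
\begin{equation}\label{small}
N_{K-n}\le C_1\eps^n\qquad(\tau\ge T).
\end{equation}

For $j=K$ we use the energy. Write
\[
\eps\cJ w_{K+1}-\nu Aw_{K+1}=\mathcal Aw_K+\partial_\tau^Kg+\eps^2\varphi,\qquad\mathcal A=A+\eps^2D_w^2\cG,
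\]
where $\varphi$ collects the terms of $\partial_\tau^K\cR$ which do not contain $w_K$. The form $\mathcal A$ is symmetric, and it is coercive on $\cV$ by Lemmas \ref{coer} and \ref{nonl}. Pairing the left side with $w_{K+1}$ gives a nonpositive number. So the quantity
\[
\mathcal E=\tfrac12\langle\mathcal Aw_K,w_K\rangle+\langle\partial_\tau^Kg+\eps^2\varphi,w_K\rangle
\]
satisfies $\mathcal E(0)=0$ and
\[
\mathcal E'\le\tfrac12\langle\mathcal A'w_K,w_K\rangle+\langle\partial_\tau^{K+1}g+\eps^2\varphi',w_K\rangle .
\]
Each term of $\varphi$ and $\varphi'$ contains only derivatives $w_j$ with $j\le K$, of total order at most $K+1=2m$. So all of them but one have $j\le m$ and are covered by \eqref{low}. Lemma \ref{nonl}(i) gives $|\langle\varphi,w_K\rangle|\le C_1$ and
\[
\mathcal E'\le C\|w_K\|_\cV+C_1\eps^2 .
\]
For $\tau\ge T$ we have $g=0$ and $\mathcal A'=\eps^2D_w^3\cG(w_1,\cdot,\cdot)$, and each term of $\varphi'$ contains at least two factors $w_j$. Thus every term has a factor which is $O(\eps^n)$ in $C^1$, by \eqref{low} and \eqref{small}. Hence $\mathcal E'\le C_1\eps^{n+2}$ for $\tau\ge T$.

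Integrating, we find that $Y=\sup\|w_K\|_\cV$ satisfies $Y^2\le C(1+T)Y+C_1\eps^2$. So $Y\le C$, and $N_K\le C$.
\end{proof}

We can now let $\nu\to0$ with $\eps$ fixed. By Lemma \ref{apr}, $w$ is bounded in $C^{K-k_0}(I\times\bar B)$ and $X$ is bounded in $C^{K+1}(I)$. A subsequence converges in $C^6$, and the limit solves \eqref{sys}. Formula \eqref{gal} gives a solution of \eqref{nls}. The bounds on $\lambda$ and $X$ in Theorem \ref{main} follow from Lemma \ref{apr} and \eqref{low}.

To estimate the final speed, note that $\Psi_u$ has zero momentum, since $c\equiv0$. For $t\ge T/\eps$, conservation of energy therefore gives
\[
\tfrac M4\big(\eps^2|v|^2-|X_t|^2\big)=\cH_0(u)-\cH_0(0).
\]
The right side is nonnegative and at most $C\|u\|_{C^1}^2\le C\eps^{2n}$, because $Q$ is a minimizer. Only uniqueness remains to be proved.

\begin{lemma}\label{uniq}
Let $V$ be real and bounded. Let $\Psi$ solve \eqref{nls} and have the form \eqref{gal}, with $u$ and $X$ of class $C^6$, $\Theta$ of class $C^3$, and $u$ small in $C^1$. Then every energy solution $\Phi$ with $\Phi(0)=\Psi(0)$ equals $\Psi$.
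\end{lemma}

\begin{proof}
Let $(\cdot,\cdot)$ be the real scalar product of $L^2$. Put $\phi=\Phi-\Psi$ and
\[
\tilde F=F(\Phi)-F(\Psi)-2f(\Psi)\cdot\phi,\qquad \Gamma=f(\Phi)-f(\Psi)-f'(\Psi)\phi,
\]
where $\Gamma$ is used only on $\{\Psi\ne0\}$. Treating the cases $|\phi|\le|\Psi|/2$ and $|\phi|>|\Psi|/2$ separately, we get
\begin{equation}\label{point}
\tilde F\asymp|\phi|^2(|\Psi|+|\phi|)^{-\alpha},\qquad |\phi|\,|f(\Phi)-f(\Psi)|+|\Psi|\,|\Gamma|\le C\tilde F .
\end{equation}
Let $\mathcal D=\|\phi\|_{H^1}^2+\int\tilde F$. The equation for $\phi$ and \eqref{point} give $\|\phi(t)\|_2^2\le C\int_0^t\mathcal D$.

The relative energy is
\[
\mathcal I=\int\big(|\nabla\phi|^2+\tilde F+V|\phi|^2\big)dx=E_V(\Phi)-E_V(\Psi)-2(i\Psi_t,\phi).
\]
Differentiating the equation for $\Psi$ in time gives $\frac d{dt}(i\Psi_t,\phi)=-(\Psi_t,\Gamma)$. This is legitimate. Indeed, $\Psi_t\in H^1$ has compact support and $\Psi_{tt}$ is bounded. The derivatives of $f(\Psi)$ are $O(h^{\beta-3})$, and $\int_{\{h>0\}}h^{\beta-3}|\phi|\le C\|\phi\|_{H^1}$ by the trace theorem, since $\beta>2$. The energy inequality now gives
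\[
\mathcal I(t)\le2\int_0^t(\Psi_t,\Gamma).
\]

The ratio $\Psi_t/\Psi$ is unbounded at a moving edge, so we add a correction. Choose a compactly supported $C^3$ vector field $\mathbf b$ with $\mathbf b(t,X+\lambda y)=X_t+\lambda_ty$. Then $\partial_t+\mathbf b\cdot\nabla$ is the time derivative at fixed $y$, and therefore
\begin{equation}\label{tang}
|\Psi_t+\mathbf b\cdot\nabla\Psi|\le C|\Psi| .
\end{equation}
Put $\mathcal B=\mathbf b\cdot\nabla+\frac12\dv\mathbf b$ and $P=(i\mathcal B\phi,\phi)$. After an integration by parts in the term with $\Delta\phi$,
\[
P_t=-2\big(\mathcal B\phi,f(\Phi)-f(\Psi)\big)+O(\|\phi\|_{H^1}^2).
\]
This is justified by mollification in $x$, as $f(\Phi)\in L^2_{loc}$. Since
\[
\nabla\tilde F=2(f(\Phi)-f(\Psi))\cdot\nabla\phi+2\Gamma\cdot\nabla\Psi,
\]
another integration by parts and \eqref{point} give $P_t=2(\mathbf b\cdot\nabla\Psi,\Gamma)+O(\mathcal D)$.

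By \eqref{point} and \eqref{tang}, $\mathcal I+P\le C\int_0^t\mathcal D$. Also $\mathcal D\le2(\mathcal I+P)+C\|\phi\|_2^2$. Gronwall's inequality gives $\mathcal D=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

In conclusion, let us compare the results with the three corollaries of \cite{SE}, for the Schr\"odinger model \eqref{nls}.

1) Tunneling terminates exactly. The transmission probability is one below the critical width \eqref{crit} and zero above it. For example, for $d=1$ the profile is $Q=\mathrm{const}\cdot\cos^\beta(\pi x/2R)$, and as $\delta\to0$ equation \eqref{crit} becomes
\[
\int_0^{\pi\ell_c/4R}\cos^{2\beta}\theta\,d\theta=\frac{|v|^2}{4V_0}\int_0^{\pi/2}\cos^{2\beta}\theta\,d\theta .
\]
The linear equation behaves quite differently. For it the same barrier has area $O(\eps^2)$, while the wave number is of order $\eps$, so the transmission probability tends to one for every fixed $\ell$.

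2) Radiation is not a necessary consequence of soliton tunneling. In the regime of Theorem \ref{main} the field vanishes identically outside the soliton. The residual deformation and the loss of speed are smaller than any power of $\eps$.

3) Localization in a large well is exact. If a bounded potential of any shape, rectangular walls included, vanishes on $B$, then $e^{-i\omega t}Q$ is a solution. By Lemma \ref{uniq} it is the only energy solution with these data, for all time. Theorem \ref{main}(a) gives exact localization for a soliton moving in a weak smooth well, for times $T/\eps$ with any fixed $T$.

Theorems \ref{main} and \ref{law} concern a slow, initially unperturbed soliton and a weak smooth barrier. They do not cover times beyond all powers of $1/\eps$, and $\eps_0$ in Theorem \ref{law} depends on $\ell-\ell_c$. Strong barriers with sharp edges and the Klein--Gordon equation, for which radiation was observed in \cite{SE}, are not treated here.

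\end{document}
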